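\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\iD}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Wl}{W^{\mathrm{lin}}}

\title{A short proof of the rigid lid limit in shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melinand's rates of convergence for the rigid lid limit of the classical Boussinesq system in dimensions one and two. The dependence on the Froude number, the shallowness parameter, the time and the size of the solution is kept in full. The dispersive decay comes from one oscillatory integral, which we bound by a concavity argument. No Littlewood--Paley decomposition and no multiplier estimate on $L^1$ is needed. In dimension two the proof saves a derivative and improves the logarithmic factor. It also applies to the Green--Naghdi equations.
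\end{abstract}

\maketitle

\section{Introduction}

The shallow water models of this note can all be put in the form
\begin{equation}\label{general}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\nabla\cdot V=\eps F_1,\\
&\eps\left(1-\tfrac{\mu}{3}\nabla\nabla\cdot\right)\partial_tV+\nabla\zeta=\eps F_2,
\end{aligned}
\right.
\end{equation}
with $t\in[0,T]$, $x\in\R^n$ and $n\in\{1,2\}$. The unknowns are the surface elevation $\zeta$ and the horizontal velocity $V$, and $F=(F_1,F_2)$ collects the nonlinear terms. The Froude number $\eps$ and the shallowness parameter $\mu$ range over $(0,1]$. Split $V$ into its gradient part $QV$ and its divergence-free part $PV$, so that $QV=V$ if $n=1$. We set
\[
W=(\zeta,QV),
\]
and we write $\Wl$ for the same quantity computed from the solution of \eqref{general} with $F=0$ and the same initial datum $(\zeta_0,V_0)$. In the rigid lid limit $\eps\to0$, the wave part $W$ disperses and $PV$ approaches an incompressible Euler flow.

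A rigid lid is assumed in the lake equations of \cite{CHL96}. The limit was justified for the shallow water equations with topography in \cite{BM10}, and it was studied for water waves in \cite{MG15}. The mechanism is that of the low Mach number limit with ill-prepared data, see \cite{Uka86,HS12}. Rates that are explicit in both $\eps$ and $\mu$ are due to Melinand \cite{Mel23b}. His proof draws on the companion paper \cite{Mel23a}, where van der Corput's lemma is applied on dyadic blocks, with separate arguments at low and high frequencies. It also needs bounds for Fourier multipliers on $L^1$, and a logarithmic Strichartz estimate with a frequency cutoff depending on $\eps$. Recent work on related systems also proceeds by frequency localization \cite{KT26,TS26}.

Our aim is to prove the main results of \cite{Mel23b}, its Theorems 2.1, 3.1 and 3.3, without these tools. The proof rests on three observations.
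\begin{enumerate}
\item The dispersion relation $\omega$ of \eqref{general} is such that $|\omega''|^{-2/5}$ is convex on all of $(0,\infty)$. This property alone bounds the oscillatory integral with weight $|\omega''|^{1/2}$, for all frequencies at once (Lemma \ref{osc}).
\item Every nonlocal operator can be placed in the kernel of the propagator. Only differential operators then act on $F$, and the Leibniz rule bounds the result in $L^\infty_tL^1_x$. The kernel is bounded, so it can be integrated in time even when its decay is $1/|t|$.
\item In dimension two, $PV$ solves the Euler equations with a force that contains no derivative of $QV$. Its convergence therefore follows from the bound on $W$.
\end{enumerate}

Several ingredients are classical. Estimates with the weight $|\omega''|^{1/2}$ are due to Kenig, Ponce and Vega \cite{KPV91}, and a dyadic version is given in \cite{Mel23a}. What we contribute here is the proof by concavity, which we have not found elsewhere. The reduction to radial integrals by Bessel functions, with a comparison of $|x|$ to the group velocity, follows \cite{GPW08,Mel23a}. We also use the duality argument of \cite{GV92}, Plancherel's theorem in time as in \cite{KPV91}, and the relative energy method \cite[Section 4.4]{Lio96}. These steps are all written out. Apart from elementary facts, we quote only the Hardy--Littlewood--Sobolev inequality.

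Sections \ref{s:1d} and \ref{s:2d} treat the classical Boussinesq system in dimensions one and two. Section \ref{s:GN} deduces the results of \cite[Section 5]{Mel23b} on the Green--Naghdi equations. Appendix \ref{s:osc} contains the oscillatory integral estimate. We do not consider the variants for other abcd systems in \cite[Section 4]{Mel23b}. As in that paper, the theorems concern a given solution obeying a Sobolev bound, so no existence theory enters the proofs.

\subsection*{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $\eps,\mu,T,t,x$, of the functions involved and of the exponents $q,r$. The norm of $L^q(0,T;L^r(\R^n))$ is written $\|\cdot\|_{L^q_tL^r_x}$.

\item For $y\ge0$ we set $\jb y=(1+y^2)^{1/2}$, $\kappa(y)=(1+\frac\mu3y^2)^{1/2}$ and $\omega(y)=y/\kappa(y)$. Then
\begin{equation}\label{phase}
\omega'=\kappa^{-3},\qquad \omega''=-\mu y\kappa^{-5},
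\end{equation}
and $\kappa/\jb y$ is decreasing with values in $(0,1]$. Functions of $y$ are also viewed as radial functions of $\xi\in\R^n$. We put $\nu=\xi/|\xi|$, so that $Q$ has symbol $\nu\otimes\nu$.

\item $S(t)=e^{\iD t\omega(D)/\eps}$. Up to a constant, the convolution kernel of $S(t)a(D)$ is
\[
K[a](t,x)=\int_{\R^n}e^{\iD(x\cdot\xi+t\omega(\xi)/\eps)}a(\xi)\,d\xi.
\]

\item $\|b\|_{BV}$ is the sum of $\sup|b|$ and the total variation of $b$ on the interval under consideration. This norm is submultiplicative, and $\|b\|_{BV}\le2\sup b$ if $b\ge0$ is monotone.

\item A symbol is \emph{admissible} if it is a fixed polynomial, with complex coefficients, in $\kappa^{-1}$, $\jb\xi^{-1}$, $|\xi|/\jb\xi$ and the components of $\nu$. It is then a finite sum of terms $p(\nu)b(|\xi|)$ with $p$ a monomial and $\|b\|_{BV}\lesssim1$. Constants may depend on the polynomial. Only finitely many polynomials are used.
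\end{itemize}

\section{The classical 1D Boussinesq system}\label{s:1d}

For $n=1$ the system is
\begin{equation}\label{B1}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\partial_x\big((1+\eps\zeta)V\big)=0,\\
&\eps\left(1-\tfrac\mu3\partial_x^2\right)\partial_tV+\partial_x\zeta+\eps V\partial_xV=0.
\end{aligned}
\right.
\end{equation}
This is \eqref{general} with $F=-\partial_x(\zeta V,\frac12V^2)$, and here $W=(\zeta,V)$.

\begin{theorem}\label{th1}
Let $M,T>0$ and $\eps,\mu\in(0,1]$. Let $(\zeta,V)\in C([0,T];H^3(\R))$ solve \eqref{B1}, with $\|(\zeta,V)\|_{L^\infty_tH^3_x}\le M$. Set $\eta=\eps/\mu$. If $\sigma\in\{\frac13,\frac12\}$ and $q,r\in[2,\infty]$ satisfy
\begin{equation}\label{qr}
\frac1q+\frac\sigma r\le\frac\sigma2,
\end{equation}
then
\begin{equation}\label{estA}
\|W-\Wl\|_{L^q_tL^r_x}\lesssim\eta^{\frac\sigma2+\frac1q}\,T^{1-\frac\sigma2}M^2.
\end{equation}
For $\sigma=\frac13$ we also have
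\begin{equation}\label{estB}
\|W\|_{L^q_tL^r_x}\lesssim\eta^{\frac1q}\left(M+\eta^{\frac\sigma2}T^{1-\frac\sigma2}M^2\right).
\end{equation}
Finally,
\begin{equation}\label{estC}
\sup_{x_0}\big\|e^{-|x-x_0|^2}W\big\|_{L^2_tL^2_x}\lesssim\eps^{\frac12}(M+TM^2).
\end{equation}
\end{theorem}

\begin{remark}
With equality in \eqref{qr}, these are the four estimates of \cite[Theorem 2.1]{Mel23b}.
\end{remark}

\subsection{Dispersive estimates}

Let $0<\sigma\le1$ and $\delta>0$. We say that a real, integrable, admissible symbol $w$ \emph{has decay $(\sigma,\delta)$} if, for every admissible $m$,
\[
|K[mw](t,x)|\lesssim k(t):=\min\big(1,(\delta/|t|)^\sigma\big).
\]

\begin{lemma}\label{ker1}
Let $n=1$. Then $|\xi|\jb\xi^{-3}$ has decay $(\frac12,\frac\eps\mu)$ and $\jb\xi^{-2}$ has decay $(\frac13,\frac\eps\mu)$.
\end{lemma}

\begin{proof}
Put $\tau=t/\eps$. Both symbols are integrable, so we may assume $\mu|\tau|\ge1$. Writing $\xi=\pm y$, we must bound integrals over $y>0$ with phase $\tau\omega(y)\pm xy$ and amplitude $b\,y\jb y^{-3}$ or $b\jb y^{-2}$, where $\|b\|_{BV}\lesssim1$. We have
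\[
\frac{y}{\jb y^{3}}=\Big(\frac{y}{\jb y}\Big)^{\frac12}\Big(\frac{\kappa}{\jb y}\Big)^{\frac52}y^{\frac12}\kappa^{-\frac52},
\qquad
\frac1{\jb y^{2}}=\Big(\frac{\jb y}{y}\Big)^{\frac12}\Big(\frac{\kappa}{\jb y}\Big)^{\frac52}y^{\frac12}\kappa^{-\frac52},
\]
and the factors in parentheses are monotone. In the first case they are at most $1$, and Corollary \ref{cor} gives the bound $C(\mu|\tau|)^{-1/2}$. In the second case let $R=(\mu|\tau|)^{-1/3}\le1$. The interval $(0,R)$ contributes at most $CR$. By Corollary \ref{cor}, the interval $(R,\infty)$ contributes at most $CR^{-1/2}(\mu|\tau|)^{-1/2}=CR$.
\end{proof}

The next two lemmas hold for $n=1$ and $n=2$.

\begin{lemma}\label{time}
Let $w$ have decay $(\sigma,\delta)$, and let $a=mw$ with $m$ admissible. Set
\begin{equation}\label{eta}
\eta=\delta\quad\text{if }\sigma<1,\qquad\eta=\delta\ln(1+T/\delta)\quad\text{if }\sigma=1.
\end{equation}
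Then, under \eqref{qr},
\begin{align}
\Big\|\int_0^tS(\pm(t-s))a(D)G(s)\,ds\Big\|_{L^q_tL^r_x}&\lesssim\eta^{\frac\sigma2+\frac1q}\,T^{1-\frac\sigma2}\|G\|_{L^\infty_tL^1_x},\label{inhom}\\
\|S(\pm t)a(D)g\|_{L^q_tL^r_x}&\lesssim\eta^{\frac1q}\|g\|_{L^2}.\label{hom}
\end{align}
\end{lemma}

\begin{proof}
Condition \eqref{qr} describes a triangle in the plane $(\frac1q,\frac1r)$. By H\"older's inequality it suffices to treat its vertices, $(q,r)=(\frac2\sigma,\infty)$, $(\infty,\infty)$ and $(\infty,2)$.

Let $L=\int_0^Tk$. Then $L\le T$ and $L\lesssim\eta^\sigma T^{1-\sigma}$. At each time, the integral in \eqref{inhom} is bounded in $L^\infty_x$ by $CL\|G\|_{L^\infty_tL^1_x}$. This gives \eqref{inhom} at the first two vertices, using $L\le(TL)^{1/2}$ at the second. Since $a\in L^2\cap L^\infty$, \eqref{hom} is immediate when $q=\infty$.

For the two remaining cases, let $p=\frac2{2-\sigma}$ be the exponent conjugate to $\frac2\sigma$. As $|a|^2$ is again an admissible multiple of $w$, expanding the square gives
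\begin{equation}\label{TT}
\Big\|\int_0^TS(\mp s)a(D)G(s)\,ds\Big\|_{L^2}^2
\lesssim\int_0^T\!\!\int_0^Tk(s-s')\|G(s)\|_{L^1}\|G(s')\|_{L^1}\,ds\,ds'
\lesssim\eta^\sigma\|G\|^2_{L^p_tL^1_x}.
\end{equation}
For $\sigma=1$ the last step is Young's inequality. For $\sigma<1$ it is the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Ste70}: convolution with $|t|^{-\sigma}$ maps $L^p(\R)$ boundedly into $L^{2/\sigma}(\R)$. Applying \eqref{TT} to $\mathbf 1_{(0,t)}G$ yields \eqref{inhom} at $(\infty,2)$. The dual of \eqref{TT}, written for $\bar a$, is \eqref{hom} at $(\frac2\sigma,\infty)$.
\end{proof}

\begin{lemma}\label{local}
If $m$ is admissible, then $\sup_x\|S(t)m(D)f(x)\|_{L^2_t(\R)}\lesssim\eps^{1/2}\|f\|_{H^2}$.
\end{lemma}

\begin{proof}
Fix $x$. In polar coordinates, $S(t)m(D)f(x)$ is a constant times
\[
\int_0^\infty e^{\iD t\omega(y)/\eps}\Phi(y)y^{n-1}dy,\qquad
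\Phi(y)=\int_{\mathbb S^{n-1}}e^{\iD yx\cdot\nu}(m\hat f)(y\nu)\,d\nu.
\]
Take $\omega(y)/\eps$ as the new variable. By Plancherel's theorem in $t$, and then the Cauchy--Schwarz inequality in $\nu$, the square of the $L^2_t$ norm is
\[
C\eps\int_0^\infty|\Phi|^2\frac{y^{2n-2}}{\omega'}\,dy\lesssim\eps\int_{\R^n}|\xi|^{n-1}\kappa^3|\hat f|^2d\xi\lesssim\eps\|f\|^2_{H^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

We first treat \eqref{general} with an arbitrary source, in both dimensions.

\begin{proposition}\label{forced}
Let $(\zeta,V)\in C([0,T];H^{2n+1}(\R^n))$ solve \eqref{general}, with
\begin{equation}\label{hypF}
\|(\zeta_0,V_0)\|_{H^{2n+1}}\le M,\qquad\|F(t)\|_{W^{2n,1}}+\|F(t)\|_{H^2}\le N\quad\text{on }[0,T].
\end{equation}
Suppose that $\jb\xi^{-2n}$ has decay $(\sigma,\delta)$, and define $\eta$ by \eqref{eta}. Then \eqref{estA} and \eqref{estB}, under \eqref{qr}, and \eqref{estC} hold with $N$ in place of $M^2$.
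\end{proposition}

\begin{proof}
The functions $v_\pm=\hat\zeta\pm\kappa\,\nu\cdot\hat V$ satisfy
\[
\partial_tv_\pm\pm\frac{\iD\omega}{\eps}v_\pm=\hat F_1\pm\kappa^{-1}\nu\cdot\hat F_2,
\qquad\hat\zeta=\frac{v_++v_-}2,\qquad\widehat{QV}=\frac{v_+-v_-}{2\kappa}\,\nu.
\]
So the components of $\Wl$ and of $W-\Wl$ are finite sums of terms of the respective forms
\begin{equation}\label{duhamel}
S(\pm t)m(D)f\qquad\text{and}\qquad\int_0^tS(\pm(t-s))m(D)H(s)\,ds.
\end{equation}
Here $m$ is admissible, $f$ is a component of $(\zeta_0,\kappa(D)V_0)$, and $H$ is a component of $F$. Note that $\|f\|_{H^{2n}}\lesssim M$.

Write $m(D)=a(D)(1-\Delta)^n$ with $a=m\jb\xi^{-2n}$. Lemma \ref{time}, with $G=(1-\Delta)^nH$ and $g=(1-\Delta)^nf$, gives \eqref{estA} and \eqref{estB}. Lemma \ref{local} and Minkowski's inequality in $s$ give
\[
\sup_x\|W(\cdot,x)\|_{L^2(0,T)}\lesssim\eps^{\frac12}(M+TN).
\]
Squaring and integrating against $e^{-2|x-x_0|^2}$ yields \eqref{estC}.
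\end{proof}

Now let $(\zeta,V)$ be as in Theorem \ref{th1}. By the Leibniz rule and the Cauchy--Schwarz inequality,
\begin{equation}\label{leibniz}
\|uv\|_{W^{j,1}}\lesssim\|u\|_{H^j}\|v\|_{H^j}.
\end{equation}
Since also $H^2$ is an algebra, \eqref{hypF} holds with $N=CM^2$. Lemma \ref{ker1} and Proposition \ref{forced} give every claim except \eqref{estA} for $\sigma=\frac12$.

For that one we use that $H=\partial_xH_0$ in \eqref{duhamel}, where $\|H_0\|_{W^{3,1}}\lesssim M^2$ by \eqref{leibniz}. We have $m(D)\partial_x=a(D)(1+\partial_x)^3$ with
\[
a=\frac{\iD\xi\,m}{(1+\iD\xi)^3}=\iD\nu\,m\Big(\frac1{\jb\xi}-\iD\nu\frac{|\xi|}{\jb\xi}\Big)^3\frac{|\xi|}{\jb\xi^3},
\]
which is an admissible multiple of $|\xi|\jb\xi^{-3}$. Lemma \ref{ker1} and \eqref{inhom}, with $G=(1+\partial_x)^3H_0$, complete the proof. \qed

\section{The classical 2D Boussinesq system}\label{s:2d}

For $n=2$ the system is
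\begin{equation}\label{B2}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\nabla\cdot\big((1+\eps\zeta)V\big)=0,\\
&\eps\left(1-\tfrac\mu3\nabla\nabla\cdot\right)\partial_tV+\nabla\zeta+\eps(V\cdot\nabla)V=0,
\end{aligned}
\right.
\end{equation}
so that $F=-(\nabla\cdot(\zeta V),(V\cdot\nabla)V)$. We compare $PV$ with a solution $\tilde V\in C([0,T];L^2(\R^2))$ of the Euler equations
\begin{equation}\label{euler}
\partial_t\tilde V+P\nabla\cdot(\tilde V\otimes\tilde V)=0,\qquad\nabla\cdot\tilde V=0,\qquad\tilde V(0)=PV_0.
\end{equation}
By a solution we mean a weak solution with $\|\tilde V(t)\|_{L^2}\le\|\tilde V(0)\|_{L^2}$, for instance the usual smooth one.

\begin{theorem}\label{th2}
Let $M,T>0$ and $\eps,\mu\in(0,1]$. Let $(\zeta,V)\in C([0,T];H^5(\R^2))$ solve \eqref{B2}, with $\|(\zeta,V)\|_{L^\infty_tH^5_x}\le M$, and let $\tilde V$ solve \eqref{euler}. Let
\begin{equation}\label{pairs}
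(\sigma,\eta)=\big(\tfrac12,\eps\big)\qquad\text{or}\qquad(\sigma,\eta)=\Big(1,\tfrac{\eps}{\sqrt\mu}\ln\big(1+\tfrac{\sqrt\mu}{\eps}T\big)\Big).
\end{equation}
Then \eqref{estA} and \eqref{estB} hold under \eqref{qr}, and \eqref{estC} holds. Moreover, for a universal constant $C$,
\begin{equation}\label{estD}
\|PV-\tilde V\|_{L^\infty_tL^2_x}\lesssim\eta^{\frac\sigma2}\left(M+\eta^{\frac\sigma2}T^{1-\frac\sigma2}M^2\right)MT^{1-\frac\sigma2}e^{CMT}.
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
The first pair in \eqref{pairs} gives \cite[Theorem 3.3]{Mel23b}, with $H^5$ in place of $H^6$. The second gives \cite[Theorem 3.1]{Mel23b}, as we now check. Put $\delta=\eps/\sqrt\mu$ and $\ell=\delta\ln(1+T/\delta^2)$. In that theorem the right-hand sides of \eqref{estA}, \eqref{estB} and \eqref{estD} are, up to constants,
\[
A_q=M^2\big(T^{\frac12}\ell^{\frac12+\frac1q}+\delta T\big),\qquad
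B_q=M\big(\ell^{\frac1q}+\delta\big)+A_q,\qquad
B_2\,MT^{\frac12}e^{CMT}.
\]
If $\delta\le1$, then $\eta\le\ell$ and our bounds are smaller. If $\delta>1$, then $\eta\le\ell+\delta\ln\delta\le\ell+\delta^2$, so $\eta^{1/q}\le\ell^{1/q}+\delta$. Also $\eta\le\min(T,\sqrt{\delta T})$, so
\[
T^{\frac12}\eta^{\frac12+\frac1q}\le T^{\frac12}\,T^{\frac12-\frac1q}(\delta T)^{\frac1q}\le\delta T.
\]
Our bounds are again smaller.
\end{remark}

\begin{remark}
The energy condition on $\tilde V$ is implicit in \cite{Mel23b}, whose proof performs an energy estimate on $PV-\tilde V$. It cannot be omitted. Indeed the criterion of \cite[Section 3]{DS10}, applied to the zero subsolution, gives nonzero weak solutions in $C([0,T];L^2)$ with zero initial datum.
\end{remark}

\subsection{Dispersive estimates}

\begin{lemma}\label{ker2}
Let $n=2$. Then $\jb\xi^{-4}$ has decay $(\frac12,\eps)$ and decay $(1,\frac\eps{\sqrt\mu})$.
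\end{lemma}

\begin{proof}
Put $\tau=t/\eps$. The symbol is integrable, and conjugation changes the sign of $\tau$, so we may assume $\tau\ge1$. In polar coordinates with axis along $x$, the kernel is a finite linear combination, with bounded coefficients, of integrals
\[
\int_0^\infty\!\!\int_0^{2\pi}e^{\iD(\tau\omega(y)+y|x|\cos\theta)}e^{\iD j\theta}\,b(y)\,y\jb y^{-4}\,d\theta\,dy,
\]
where $|j|\lesssim1$ and $\|b\|_{BV}\lesssim1$. Since $\omega'$ decreases, $(0,\infty)$ is the union of the two intervals
\[
I_1=\{\tau\omega'>2|x|\},\qquad I_2=\{\tau\omega'\le2|x|\}.
\]

On $I_1$, fix $\theta$ and let $\phi=\tau\omega+y|x|\cos\theta$. By \eqref{phase},
\[
y\jb y^{-4}=\frac1\tau\cdot\frac{\tau\omega'}{\phi'}\cdot\frac y{\jb y}\Big(\frac\kappa{\jb y}\Big)^3\phi'.
\]
The function $\tau\omega'/\phi'=(1+|x|\cos\theta/(\tau\omega'))^{-1}$ is monotone with values in $[\frac23,2]$. The integral of $\phi'e^{\iD\phi}$ over any interval has modulus at most $2$. By \eqref{abel}, $I_1$ contributes at most $C/\tau$.

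On $I_2$ we have $x\ne0$, and we integrate in $\theta$ first. This produces the Bessel function $2\pi\iD^{|j|}J_{|j|}(y|x|)$. By Lemma \ref{bessel}, it is a sum of two terms $(y|x|)^{-1/2}e^{\pm\iD y|x|}\beta_\pm(y|x|)$ with $\|\beta_\pm\|_{BV}\lesssim1$. Now
\[
(y|x|)^{-\frac12}\,y\jb y^{-4}=\tau^{-\frac12}\Big(\frac{\tau\omega'}{|x|}\Big)^{\frac12}\Big(\frac\kappa{\jb y}\Big)^4y^{\frac12}\kappa^{-\frac52},
\]
and the factors in parentheses are monotone and at most $2$ on $I_2$. By Corollary \ref{cor}, $I_2$ contributes at most $C\tau^{-1/2}(\mu\tau)^{-1/2}$. It also contributes at most $C\tau^{-1/2}$, because the last display is bounded by $C\tau^{-1/2}\jb y^{-2}$.

As $\tau\ge1$ and $\mu\le1$, the kernel is bounded by $C\min(\tau^{-1/2},\mu^{-1/2}\tau^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

By \eqref{leibniz}, \eqref{hypF} holds with $N=CM^2$. Lemma \ref{ker2} and Proposition \ref{forced} give \eqref{estA}, \eqref{estB} and \eqref{estC}.

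Let $u=PV$. The fields $u$ and $V$ have the same vorticity $\Omega$. With $V^\perp=(-V_2,V_1)$ we have $(V\cdot\nabla)V=\frac12\nabla|V|^2+\Omega V^\perp$, and likewise for $u$. Applying $P$ to the second equation of \eqref{B2} therefore gives
\begin{equation}\label{forcedeuler}
\partial_tu+P(u\cdot\nabla)u=f,\qquad f=-P\big(\Omega\,(QV)^\perp\big),\qquad\|f\|_{L^2}\lesssim M\|W\|_{L^\infty}.
\end{equation}
Let $Z=u-\tilde V$. By density, $u$ may be used as a test function in \eqref{euler}. Since $((Z\cdot\nabla)u,u)_{L^2}=0$, we obtain
\[
\frac d{dt}(u,\tilde V)_{L^2}=(f,\tilde V)_{L^2}+((Z\cdot\nabla)u,Z)_{L^2},\qquad\frac12\frac d{dt}\|u\|_{L^2}^2=(f,u)_{L^2}.
\]
Together with the energy condition and $\|\nabla u\|_{L^\infty}\lesssim M$, this yields
\[
\|Z(t)\|_{L^2}^2\le2\|f\|_{L^1_tL^2_x}\|Z\|_{L^\infty_tL^2_x}+CM\int_0^t\|Z(s)\|_{L^2}^2\,ds.
\]
By the inequalities of Gr\"onwall and H\"older,
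\[
\|Z\|_{L^\infty_tL^2_x}\le2e^{CMT}\|f\|_{L^1_tL^2_x}\lesssim e^{CMT}MT^{1-\frac\sigma2}\|W\|_{L^{2/\sigma}_tL^\infty_x}.
\]
Inserting \eqref{estB} with $(q,r)=(\frac2\sigma,\infty)$ proves \eqref{estD}. \qed

\section{The Green--Naghdi equations}\label{s:GN}

With $h=1+\eps\zeta$ and $\Gamma=(V\cdot\nabla)(\nabla\cdot V)-(\nabla\cdot V)^2$, these equations can be written
\begin{equation}\label{GN}
\left\{
\begin{aligned}
&\eps\partial_t\zeta+\nabla\cdot(hV)=0,\\
&\eps\big(\partial_tV+(V\cdot\nabla)V\big)+\nabla\zeta=h^{-1}\nabla\Pi,\qquad\Pi=\tfrac{\eps\mu}3h^3\big(\nabla\cdot\partial_tV+\Gamma\big).
\end{aligned}
\right.
\end{equation}
As usual, solutions are understood to have $\partial_tV$ and $\nabla\cdot\partial_tV$ in $C([0,T];L^2)$. Below, $C_d$ denotes any constant that is polynomial in $M$ and $1/h_0$.

\begin{theorem}\label{th3}
Let $n\in\{1,2\}$, $M,T,h_0>0$ and $\eps,\mu\in(0,1]$. Let $(\zeta,V)\in C([0,T];H^{2n+3}(\R^n))$ solve \eqref{GN}, with $\|(\zeta,V)\|_{L^\infty_tH^{2n+3}_x}\le M$ and $h\ge h_0$. Let $(\sigma,\eta)=(\frac13,\frac\eps\mu)$ if $n=1$, and let $(\sigma,\eta)$ be as in \eqref{pairs} if $n=2$. Then \eqref{estA} and \eqref{estB} under \eqref{qr}, \eqref{estC}, and for $n=2$ also \eqref{estD}, hold with $C_d$ in place of each factor $M$ or $M^2$. The factor $e^{CMT}$ is unchanged.
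\end{theorem}

In view of Remark \ref{compare}, this contains \cite[Theorems 5.1 and 5.3]{Mel23b}, with $H^7$ in place of $H^9$ when $n=2$.

\begin{proof}
The second equation shows that $\Pi\in H^1$, and its divergence is
\[
3h^{-3}\Pi-\mu\nabla\cdot(h^{-1}\nabla\Pi)=-\mu\Big(\Delta\zeta+\eps(\nabla\cdot V)^2+\eps\operatorname{tr}\big((\nabla V)^2\big)\Big).
\]
The right-hand side is bounded by $C_d$ in $H^{2n+1}$. The coefficients $3h^{-3}$ and $h^{-1}$ are bounded by $C_d$ in $W^{2n+1,\infty}$, and from below by $1/C_d$. Let $E_j^2=\|\Pi\|_{H^j}^2+\mu\|\nabla\Pi\|_{H^j}^2$ and $E_{-1}=0$. Differentiating up to $j$ times, testing against the same derivative of $\Pi$, and using the Leibniz rule gives $E_j^2\le C_d(1+E_{j-1})E_j$ for $0\le j\le2n+1$. Difference quotients justify the computation. Hence $\|\Pi\|_{H^{2n+1}}\le C_d$.

Since $h^{-1}-h^{-3}=\eps\zeta(1+h)h^{-3}$, system \eqref{GN} is \eqref{general} with $F_1=-\nabla\cdot(\zeta V)$ and
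\[
F_2=-(V\cdot\nabla)V+\nabla\Big((1+h)h^{-3}\zeta\Pi+\tfrac\mu3\Gamma\Big)+h^{-2}\Pi\nabla\zeta.
\]
By \eqref{leibniz}, \eqref{hypF} holds with $N=C_d$, and Proposition \ref{forced} applies. When $n=2$, the force in \eqref{forcedeuler} acquires the term $P(h^{-2}\Pi\nabla\zeta)=-P(\zeta\nabla(h^{-2}\Pi))$. Thus $\|f\|_{L^2}\le C_d\|W\|_{L^\infty}$, and \eqref{estD} follows as before.
\end{proof}

\appendix

\section{Oscillatory integrals}\label{s:osc}

If $f$ is integrable on an interval $I$, an integration by parts gives
\begin{equation}\label{abel}
\Big|\int_Ibf\Big|\le\|b\|_{BV}\,\sup_{I'}\Big|\int_{I'}f\Big|,
\end{equation}
where $I'$ runs over the compact subintervals of $I$. The next lemma is the heart of the proof.

\begin{lemma}\label{osc}
Let $\phi$ be a real $C^3$ function on a compact interval $I$. Assume that $\phi''$ does not vanish and that $|\phi''|^{-2/5}$ is convex. Then
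\[
\Big|\int_Ie^{\iD\phi}\,|\phi''|^{\frac12}\,dy\Big|\le16.
\]
\end{lemma}

\begin{proof}
By conjugation we may assume $\phi''>0$. We regard $A=(\phi'')^{1/2}$ as a function of the increasing variable $p=\phi'(y)$. Then
\[
\frac d{dp}A^{\frac65}=\frac35(\phi'')^{-\frac75}\phi'''=-\frac32\,\frac d{dy}(\phi'')^{-\frac25}
\]
is nonincreasing. So $A^{6/5}$ is concave in $p$, and hence so is $A$. It follows that for each $s>0$ the set
\[
E_s=\{y\in I:\ s|\phi'|\le A\}
\]
is an interval, possibly empty.

Outside $E_1$ we have $A=|\phi'|\int_0^1\mathbf 1_{E_s}\,ds$, and therefore
\[
\int_{I\setminus E_1}e^{\iD\phi}A\,dy=\int_0^1\int_{E_s\setminus E_1}e^{\iD\phi}|\phi'|\,dy\,ds.
\]
The set $E_s\setminus E_1$ consists of at most two intervals. On each of them $\phi'$ has a fixed sign, so the integrand is $\pm\iD(e^{\iD\phi})'$. The total has modulus at most $4$.

If $E_1$ is not empty, let $\phi'(E_1)=[p_1,p_2]$, and let $A$ attain its maximum $A_0$ on this interval at $p_0$. There $|p|\le A\le A_0$, so $p_2-p_1\le2A_0$. Concavity of $A^{6/5}$ gives $A((1-s)p_j+sp_0)\ge s^{5/6}A_0$ for $j=1,2$ and $s\in[0,1]$. Hence
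\[
\int_{E_1}A\,dy=\int_{p_1}^{p_2}\frac{dp}A\le\frac{p_2-p_1}{A_0}\int_0^1s^{-\frac56}ds\le12.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
For every interval $I\subset(0,\infty)$, every $\tau\ne0$ and every $z\in\R$,
\[
\Big|\int_Ie^{\iD(\tau\omega(y)+zy)}\,b(y)\,y^{\frac12}\kappa^{-\frac52}\,dy\Big|\le\frac{16\,\|b\|_{BV}}{\sqrt{\mu|\tau|}}.
\]
\end{corollary}

\begin{proof}
Let $\phi=\tau\omega+zy$. By \eqref{phase}, $|\phi''|=\mu|\tau|\,y\kappa^{-5}$, so
\[
|\phi''|^{-\frac25}=(\mu|\tau|)^{-\frac25}\Big(y^{-\frac25}+\frac\mu3\,y^{\frac85}\Big).
\]
This function is convex. Apply Lemma \ref{osc} and \eqref{abel}.
\end{proof}

We end with the form of the classical Bessel asymptotics used in Lemma \ref{ker2}.

\begin{lemma}\label{bessel}
For each integer $j\ge0$ there is a function $\beta$, with $\|\beta\|_{BV}<\infty$ on $(0,\infty)$, such that $\sqrt\rho\,J_j(\rho)=\operatorname{Re}(e^{\iD\rho}\beta(\rho))$.
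\end{lemma}

\begin{proof}
By Bessel's equation, $z=\sqrt\rho\,J_j$ solves $z''+z=(j^2-\frac14)\rho^{-2}z$. On $(0,1)$ take $\beta=e^{-\iD\rho}z$, whose derivative is integrable because $J_j$ is entire. On $[1,\infty)$ take $\beta=e^{-\iD\rho}(z-\iD z')$. There $|\beta'|=|z''+z|\le C\rho^{-2}|\beta|$. By Gr\"onwall's inequality $\beta$ is bounded, and so $\beta'$ is integrable.
\end{proof}

\end{document}
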